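\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Mixed $3$--manifolds and retracts of cubulated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a compact oriented irreducible $3$--manifold with empty or toroidal boundary. We prove that if $\pi_1M$ is virtually a retract of a cocompactly cubulated group, then $\pi_1M$ is virtually compact special. We also prove that the least degree of a fibered cover of a mixed manifold is not bounded in terms of its blocks.
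\end{abstract}

\section{Introduction}

A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. A subgroup $G\subset\Gamma$ is a \emph{retract} if some homomorphism $\Gamma\to G$ is the identity on $G$. It is a \emph{virtual retract} if it is a retract of a finite index subgroup of $\Gamma$. The main theorem of this paper is the following.

\begin{thm}
\label{thm:main}
Let $M$ be a compact connected oriented irreducible $3$--manifold with empty or toroidal boundary. The following are equivalent.
\begin{enumerate}[(a)]
\item $\pi_1M$ is virtually compact special.
\item A finite index subgroup of $\pi_1M$ is a virtual retract of a finitely generated right-angled Artin group.
\item A finite index subgroup of $\pi_1M$ is a retract of a cubulated group.
\end{enumerate}
\end{thm}

For non-geometric $M$, Condition~(a) is known to be equivalent to a homological condition on the JSJ blocks, called being \emph{chargeless} (see Theorem~\ref{thm:HPT}). This gives the following consequences.

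\begin{cor}
\label{cor:product}
Suppose that $M$ is non-geometric and not chargeless. Then there is no group $H$ for which $\pi_1M\times H$ is virtually cubulated.
\end{cor}

\begin{cor}
\label{cor:knot}
Let $G$ be the group of the connected sum of a nontrivial torus knot and any nontrivial knot. Then $G$ virtually embeds in a right-angled Artin group, but no embedding of a finite index subgroup of $G$ in a finitely generated right-angled Artin group has a virtual retract as its image.
\end{cor}

Przytycki and Wise proved that $\pi_1M$ virtually embeds in a right-angled Artin group when $M$ is \emph{mixed}, that is, when $M$ has a JSJ torus and a hyperbolic block \cite{PW18}. The same holds for graph manifolds with boundary \cite{PW14}, and for all nonpositively curved graph manifolds \cite{Liu}. For hyperbolic manifolds more is known. Their groups are virtually compact special \cite{Agol,Wise}, so the embedding can be chosen to split on a finite index subgroup \cite{HW}. The splitting is what transfers properties such as goodness and conjugacy separability from the Artin group to the $3$--manifold group, see \cite{AFW}.

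Hagen and Przytycki for graph manifolds \cite{HP}, and Tidmore for mixed manifolds \cite{Tid}, determined when $\pi_1M$ is virtually cubulated. Their results do not decide when a splitting exists, because a retract of a cubulated group need not be cubulated. For example, the $(3,3,3)$ triangle group is not cubulated \cite{Hagen}, while its product with $\Z$ acts properly and cocompactly on the standard cubing of $\R^3$. Theorem~\ref{thm:main} says that for $3$--manifold groups nothing is virtually gained by passing to retracts. Its proof includes a new and short argument that virtually cubulated implies virtually chargeless.

The second main consequence of \cite{PW18} is that mixed manifolds virtually fiber. We show that this cannot be made uniform in the gluing maps. Let $N$ be a finite disjoint union of compact oriented $3$--manifolds with nonempty toroidal boundary. Assume that each is hyperbolic of finite volume or Seifert fibered over a hyperbolic orbifold, and that at least one is hyperbolic. Partition the components of $\partial N$ into pairs $T_e,T'_e$, where $1\leq e\leq m$. Identify each $T_e$ with $\R^2/\Z^2$, and fix orientation reversing homeomorphisms $\phi_e\colon T_e\to T'_e$. For $A=(A_e)\in\SL(2,\Z)^m$, let $M_A$ be the closed manifold obtained by gluing along the maps $\phi_e\circ A_e$. We assume that it is connected, so that it is mixed.

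\begin{thm}
\label{thm:degree}
For each $d$ there is a nonzero polynomial function $P_d$ on $\SL(2,\R)^m$ such that if $P_d(A)\neq0$, then no cover of $M_A$ of degree $\leq d$ fibers over the circle. In particular, the least degree of a fibered cover of $M_A$ is an unbounded function of $A$.
\end{thm}

These results mark limits of the theorem of Przytycki and Wise, and they are more modest than that theorem. We do not decide whether every virtual retract of a right-angled Artin group is virtually compact special. Nor do we obtain virtual specialness for any new class of manifolds.

\medskip
\noindent\textbf{Organization.}
In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} to Proposition~\ref{prop:character} (Character), which concerns arbitrary retracts of cubulated groups. In Section~\ref{sec:strands} we decompose the set of hyperplanes crossed by an axis into canonical families. We use these families to prove Proposition~\ref{prop:character} in Section~\ref{sec:character}. Section~\ref{sec:degree} contains the proof of Theorem~\ref{thm:degree} and is independent of the others.

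\medskip
\noindent\textbf{Ingredients in the proof of Theorem~\ref{thm:main}:}
\begin{itemize}
\item Virtual compact specialness of hyperbolic manifolds \cite{Agol,Wise} and of chargeless manifolds \cite{HP,Tid}.
\item Canonical completion and retraction \cite{HW}.
\item Existence of combinatorial axes \cite{Hag}.
\item The Cubical Flat Torus Theorem~\ref{thm:WW} \cite{WW}.
\end{itemize}
The decomposition in Section~\ref{sec:strands} is a cubical analogue of the pure factors of Servatius \cite{Ser}. The Cubical Flat Torus Theorem has been used in a similar spirit to obstruct cubulations of Artin groups, in \cite{WW,HJP,Hae}. What we add is that the decomposition interacts well with a retraction.

\section{Reduction to a statement about centralizers}
\label{sec:reduction}

Let $M$ be as in Theorem~\ref{thm:main} and suppose that it is non-geometric. Its \emph{blocks} are the pieces obtained by cutting along the JSJ tori. A Seifert fibered block is \emph{interior} if it contains no component of $\partial M$ and is adjacent to no hyperbolic block.

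\begin{defin}[\cite{HP,Tid}]
Let $B$ be an interior block with boundary tori $T_1,\ldots,T_k$. Let $Z_j\subset T_j$ be a fiber of the block on the other side of $T_j$. The block $B$ is \emph{chargeless} if there are nonzero integers $n_j$ with $\sum_j n_j[Z_j]=0$ in $H_1(B;\Z)$. The manifold $M$ is \emph{chargeless} if all of its interior blocks are.
\end{defin}

The definition is adjusted in \cite{HP,Tid} in the presence of twisted $I$--bundles over the Klein bottle. These do not occur in the manifolds for which we verify it.

\begin{thm}[{\cite[Thms A and B]{HP}, \cite{Tid}}]
\label{thm:HPT}
Let $M$ be non-geometric. Then $\pi_1M$ is virtually compact special if and only if $M$ is chargeless.
\end{thm}

The following is proved in Section~\ref{sec:character}.

\begin{prop}[Character]
\label{prop:character}
Let $G$ be a retract of a cubulated group. Let $P\subset G$ be a finitely generated subgroup, and let $z$ be an infinite order element of the center of $P$. Then there are a finite index normal subgroup $P_0\subset P$, a homomorphism $f\colon P_0\to\Z$, and an infinite order element $q\in G$, such that:
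\begin{enumerate}[(i)]
\item $f$ is nontrivial on $\langle z\rangle\cap P_0$.
\item If $w\in P_0$ satisfies $f(w)\neq0$ and $Q\subset G$ is a finitely generated subgroup centralizing $w$, then a positive power of $q$ centralizes a finite index subgroup of $Q$.
\end{enumerate}
\end{prop}

We will use $f$ through its \emph{transfer}. This is the homomorphism $F\colon P\to\Q$ whose restriction to $P_0$ is
\[
F(g)=\sum_{\gamma\in P/P_0}f(\gamma g\gamma^{-1}).
\]
It exists because the right side is invariant under conjugation by $P$, and $H^1(P;\Q)=H^1(P_0;\Q)^P$. Since $z$ is central, Assertion~(i) gives $F(z)\neq0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A compact special cube complex admits a local isometry to a finite Salvetti complex, and its fundamental group is then a virtual retract of the Artin group \cite{HW}. Thus (a) implies (b). Finite index subgroups of finitely generated right-angled Artin groups are cubulated, so (b) implies (c).

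Assume (c). If $r\colon\Gamma\to H$ is a retraction and $H'\subset H$ has finite index, then $H'$ is a retract of the finite index subgroup $r^{-1}(H')\subset\Gamma$. Hence we may assume that $G=\pi_1M$ itself is a retract of a cubulated group, and we may replace $M$ by any finite cover.

\smallskip
\noindent\textbf{Geometric manifolds.}
If $M$ is hyperbolic, then (a) holds by \cite{Agol,Wise}. If $G$ is finite, there is nothing to prove. Solvable subgroups of CAT(0) groups are virtually abelian \cite[Thm II.7.8]{BH}, so $M$ is not a Sol manifold. In the remaining case we can assume that $M$ is an oriented circle bundle over an aspherical oriented surface $\Sigma$. If $\partial\Sigma\neq\emptyset$, then the bundle is trivial. Otherwise apply Proposition~\ref{prop:character} with $P=G$ and with $z$ the fiber. The transfer shows that the fiber has infinite order in $H_1(M;\Z)$, so the Euler number is zero and the bundle is again trivial. Thus $G=\pi_1\Sigma\times\Z$, which is virtually compact special.

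\smallskip
\noindent\textbf{Non-geometric manifolds.}
After passing to a finite cover, each Seifert fibered block is the product of a circle and an oriented surface of negative Euler characteristic (see e.g.\ \cite{AFW}). By Theorem~\ref{thm:HPT}, it suffices to prove that each interior block $B=\Sigma\times S^1$ is chargeless.

Consider the action of $G$ on the Bass--Serre tree of the JSJ decomposition. Let $P=\pi_1\Sigma\times\langle z\rangle$ be the stabilizer of a vertex corresponding to $B$. A finite index subgroup of $P$ is nonabelian, while the edge stabilizers are abelian, so it fixes exactly one vertex. Its centralizer in $G$ therefore lies in $P$, and equals $\langle z\rangle$.

Let $P'$ be the stabilizer of an adjacent vertex. Since $B$ is interior, $P'$ also comes from a Seifert fibered block. Let $z'\in P\cap P'$ generate its center. As before, each finite index subgroup of $P'$ has centralizer $\langle z'\rangle$. The two fibrations of a JSJ torus are not isotopic, so $\langle z\rangle\cap\langle z'\rangle=\{1\}$.

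Let $P_0,f,q$ be given by Proposition~\ref{prop:character} for $P$ and $z$. Applying Assertion~(ii) with $w$ a power of $z$ and $Q=P$ shows that a positive power of $q$ lies in $\langle z\rangle$. Suppose that $f$ is nontrivial on $\langle z'\rangle\cap P_0$. Then Assertion~(ii) with $Q=P'$ shows that a positive power of $q$ lies in $\langle z'\rangle$ as well. This is impossible, since $q$ has infinite order. Hence $f$ vanishes on $\langle z'\rangle\cap P_0$ for every adjacent vertex. Conjugation by $P$ permutes the subgroups $\langle z'\rangle$. Consequently the transfer $F\colon H_1(B;\Z)\to\Q$ satisfies
\[
F(z)\neq0\quad\text{and}\quad F([Z_j])=0\ \text{ for all } j.
\]

Let $c_j$ be the class of the $j$th boundary circle of $\Sigma$, oriented so that $\sum_jc_j=0$. Write $[Z_j]=b_jc_j+a_jz$, where $b_j\neq0$ since the fibrations differ. Then $F(c_j)=-\frac{a_j}{b_j}F(z)$, and summing over $j$ gives $\sum_j\frac{a_j}{b_j}=0$. With $b=\prod_jb_j$ we obtain
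\[
\sum_j\frac{b}{b_j}[Z_j]=b\sum_jc_j+\Big(b\sum_j\frac{a_j}{b_j}\Big)z=0.
\]
Thus $B$ is chargeless.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Suppose that a finite index subgroup $\Gamma\subset\pi_1M\times H$ is cubulated. Then so is its finite index subgroup $(\Gamma\cap\pi_1M)\times(\Gamma\cap H)$, which retracts onto the first factor. This contradicts Theorems~\ref{thm:main} and~\ref{thm:HPT}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knot}]
The knot exterior is a mixed manifold or a graph manifold with boundary, so the first assertion follows from \cite{PW18,PW14}. The exterior $B$ of the torus knot is a block. Its only neighbor is a composing space, whose fiber is a meridian. So $B$ is interior, and it is not chargeless because the meridian generates $H_1(B;\Z)=\Z$. Now apply Theorems~\ref{thm:main} and~\ref{thm:HPT}.
\end{proof}

\section{Strands}
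\label{sec:strands}

In this section a group $\Gamma$ acts properly and cocompactly on a CAT(0) cube complex $X$. In particular $X$ is locally finite. We use the combinatorial metric $d$ on the vertices. After a cubical subdivision, no element of $\Gamma$ interchanges the two sides of a hyperplane. By \cite{Hag}, an automorphism of a CAT(0) cube complex whose powers have no such inversions either fixes a vertex or has an \emph{axis}, which is a combinatorial geodesic line that it translates nontrivially. In particular, each infinite order element of $\Gamma$ has an axis in $X$.

\subsection{Pure elements}
Let $g$ have an axis, and let $\HH(g)$ be the set of hyperplanes crossed by it. For $h\in\HH(g)$, let $h^+$ be the halfspace containing a forward ray of the axis and let $h^-$ be the other halfspace.

\begin{lem}
\label{lem:axis}
The set $\HH(g)$ and the halfspaces $h^+$ do not depend on the axis. Consequently they are unchanged when $g$ is replaced by a positive power, and the centralizer of $g$ preserves $\{h^+\}_{h\in\HH(g)}$.
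\end{lem}

\begin{proof}
Let $x,x'$ be vertices on two axes, and let $h$ cross the first. A geodesic crosses each hyperplane at most once, so the hyperplanes $g^nh$ are pairwise distinct. Only finitely many of them separate $x$ from $x'$. Hence for $|n|$ large, the vertices $g^nx$ and $g^nx'$ lie on the same side of $h$. Thus $h$ crosses the second axis, in the same direction.
\end{proof}

\begin{defin}
An infinite order element $p\in\Gamma$ is \emph{pure} if there is $K$ such that each hyperplane of $\HH(p)$ crosses at most $K$ others in $\HH(p)$. We let $\Gamma_p$ be the stabilizer in $\Gamma$ of the set $\{h^+\}_{h\in\HH(p)}$.
\end{defin}

For vertices $x,y$ define
\[
U(x,y)=\{h\in\HH(p)\colon x\in h^-,\ y\in h^+\},\qquad \delta(x,y)=|U(x,y)|-|U(y,x)|.
\]
The function $\delta$ is $\Gamma_p$--invariant and satisfies $\delta(x,y)+\delta(y,y')=\delta(x,y')$. Hence for $c\in\Gamma_p$ the number $f_p(c)=\delta(x,cx)$ is independent of $x$, and $f_p\colon\Gamma_p\to\Z$ is a homomorphism. Taking $x$ on an axis shows that $f_p(p)>0$.

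\begin{lem}
\label{lem:commute}
If $p$ is pure, then each $c\in\Gamma_p$ commutes with a positive power of $p$.
\end{lem}

\begin{proof}
Let $x,y$ be vertices, and let $h\in U(x,y)$ and $k\in U(y,x)$. Then $y\in h^+\cap k^-$ and $x\in h^-\cap k^+$. Moreover $h^+\cap k^+$ contains a forward ray of an axis of $p$, and $h^-\cap k^-$ contains a backward ray. So $h$ and $k$ cross. It follows that one of $U(x,y),U(y,x)$ has at most $K$ elements. Therefore at most $|\delta(x,y)|+2K$ hyperplanes of $\HH(p)$ separate $x$ from $y$.

Now let $x$ lie on an axis of $p$, and consider the hyperplanes separating $p^nx$ from $cp^nx$. By the above, at most $|f_p(c)|+2K$ of them lie in $\HH(p)$. A hyperplane outside $\HH(p)$ does not separate $x$ from $p^nx$. Since $c$ preserves $\HH(p)$, it does not separate $cx$ from $cp^nx$ either. So if it separates $p^nx$ from $cp^nx$, then it separates $x$ from $cx$. Thus
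\[
d(x,p^{-n}cp^nx)\leq|f_p(c)|+2K+d(x,cx)
\]
for all $n$. By properness, two of the elements $p^{-n}cp^n$ coincide.
\end{proof}

\subsection{Decomposition into pure elements}
A virtually abelian subgroup of $\Gamma$ is \emph{highest} if none of its finite index subgroups lies in a virtually abelian subgroup of higher rank. A \emph{quasiline} is a CAT(0) cube complex quasi-isometric to $\R$.

\begin{thm}[{\cite[Thm 3.6]{WW}}]
\label{thm:WW}
A highest virtually abelian subgroup of $\Gamma$ of rank $n$ acts properly and cocompactly on a convex subcomplex of $X$ that is a product of $n$ quasilines.
\end{thm}

\begin{lem}
\label{lem:decomposition}
Let $a_1,\ldots,a_k\in\Gamma$ be pairwise commuting elements of infinite order. There are $N\geq1$ and pairwise commuting pure elements $p_1,\ldots,p_n$ such that:
\begin{enumerate}
\item For $i\neq j$, each hyperplane of $\HH(p_i)$ crosses each hyperplane of $\HH(p_j)$, and $f_{p_i}(p_j)=0$.
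\item For each $a\in\{a_1,\ldots,a_k\}$ there are integers $e_j$ with $a^N=\prod_jp_j^{e_j}$, and $\HH(a)$ is the union of those $\HH(p_j)$ for which $e_j\neq0$.
\item On such $\HH(p_j)$, the halfspaces $h^+$ determined by $a$ and by $p_j$ all agree if $e_j>0$, and are all opposite if $e_j<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Virtually abelian subgroups of $\Gamma$ are finitely generated and of bounded rank \cite[Ch II.7]{BH}. Among those containing a finite index subgroup of $\langle a_1,\ldots,a_k\rangle$, choose $A$ of maximal rank $n$. Then $A$ is highest. Let $Y=C_1\times\cdots\times C_n$ be the subcomplex given by Theorem~\ref{thm:WW}. Automorphisms of $Y$ permute its irreducible factors \cite[Prop 2.6]{CS}. So after passing to a finite index subgroup, $A$ is free abelian and acts on each $C_j$. Since $Y$ is convex, two hyperplanes of $X$ that meet $Y$ cross in $X$ if and only if they cross in $Y$. We may thus regard hyperplanes of $C_j$ as hyperplanes of $X$.

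Fix $j$. The action of $A$ on $C_j$ is cocompact. Commuting elements with bounded orbits generate a group with bounded orbits, so some $b\in A$ has an axis in $C_j$. Let $\mathcal S_j$ be the set of hyperplanes of $C_j$ crossed by this axis, with their halfspaces $h^+$. As in Lemma~\ref{lem:axis}, these are preserved by $A$.

A geodesic line in a quasiline is coarsely dense, so $C_j$ has finitely many $\langle b\rangle$ orbits of edges. A hyperplane $h\in\mathcal S_j$ has trivial stabilizer in $\langle b\rangle$, so it is dual to at most one edge of $C_j$ in each orbit. Hence the hyperplanes in $\mathcal S_j$ are compact in $C_j$ and uniformly bounded. In particular each crosses boundedly many others in $\mathcal S_j$, and each separates the two ends of $C_j$. Thus an axis in $C_j$ of any other element of $A$ crosses all the hyperplanes in $\mathcal S_j$, either all positively or all negatively. Interchanging the two elements shows that it crosses no other hyperplanes.

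Let $f_j\colon A\to\Z$ be the homomorphism defined by the signed count of the hyperplanes of $\mathcal S_j$ separating $x$ from $ax$. By the previous paragraph, $f_j(a)=0$ if and only if $a$ fixes a vertex of $C_j$. Otherwise the sign of $f_j(a)$ is the direction in which the axes of $a$ cross $\mathcal S_j$. An element of $A$ fixing a vertex of $Y$ is trivial. So $(f_1,\ldots,f_n)\colon A\to\Z^n$ is injective, and its image has finite index. Choose $p_j\in A$ with $f_j(p_j)>0$ and $f_i(p_j)=0$ for $i\neq j$. These elements generate a finite index subgroup of $A$, which therefore contains $a_1^N,\ldots,a_k^N$ for some $N$.

Finally, let $a\in A$ be nontrivial. Choose $x=(x_j)\in Y$, where each $x_j$ is fixed by $a$ or lies on an axis of $a$ in $C_j$. Then $d(x,a^lx)=l\cdot d(x,ax)$ for all $l\geq1$, so $x$ lies on an axis of $a$ in $Y$. This axis crosses exactly the sets $\mathcal S_j$ with $f_j(a)\neq0$, in the direction given by the sign of $f_j(a)$. In particular $\HH(p_j)=\mathcal S_j$, the element $p_j$ is pure, and $f_{p_j}$ restricts to $f_j$ on $A$. Assertions (1)--(3) follow.
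\end{proof}

The sets $\HH(p_j)$ appearing in Lemma~\ref{lem:decomposition}(2) are the \emph{strands} of $a$.

\begin{cor}
\label{cor:strands}
The strands of $a$ depend only on $a$. If $\HH(p)$ is a strand of $a$, where $p$ is one of the $p_j$, then $\Gamma_p$ contains a finite index subgroup of the centralizer of $a$.
\end{cor}

\begin{proof}
Consider the graph on $\HH(a)$ whose edges join disjoint hyperplanes. By Lemma~\ref{lem:decomposition}(1), no edge joins distinct strands. A strand is infinite and each of its members crosses finitely many others, so any two members are disjoint from a common third. Thus the strands are the connected components of this graph. By Lemma~\ref{lem:axis}, the centralizer of $a$ permutes these finitely many components and preserves the halfspaces determined by $a$. By Lemma~\ref{lem:decomposition}(3), the subgroup preserving $\HH(p)$ lies in $\Gamma_p$.
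\end{proof}

\section{The character}
\label{sec:character}

\begin{proof}[Proof of Proposition~\ref{prop:character}]
Let $r\colon\Gamma\to G$ be a retraction, with $\Gamma$ as in Section~\ref{sec:strands}. By Lemma~\ref{lem:decomposition} we can write $z^N=\prod_jp_j^{e_j}$, where we keep only the factors with $e_j\neq0$. The elements $r(p_j)$ commute, and
\[
z^N=r(z^N)=\prod_jr(p_j)^{e_j}
\]
has infinite order. Hence for some $j$ the element $q=r(p_j)$ has infinite order. Let $p=p_j$ and $e=e_j$.

By Corollary~\ref{cor:strands}, the group $\Gamma_p$ contains a finite index normal subgroup $P_0$ of $P$. Let $f$ be the restriction of $f_p$ to $P_0$. By Lemma~\ref{lem:decomposition}(1) we have $f_p(z^N)=e\,f_p(p)\neq0$, which proves Assertion~(i).

For Assertion~(ii), let $w\in P_0$ with $f(w)\neq0$. Then $w$ has infinite order and commutes with $z$. Apply Lemma~\ref{lem:decomposition} to the pair $z,w$, obtaining $N'$ and pure elements $p'_i$. By Corollary~\ref{cor:strands}, the strand $\HH(p)$ of $z$ equals $\HH(p')$ for some $p'$ among the $p'_i$. Comparing each of them with $z$ by Lemma~\ref{lem:decomposition}(3), we see that the halfspaces determined by $p$ and $p'$ all agree or are all opposite. Thus $\Gamma_{p'}=\Gamma_p$ and $f_{p'}=\pm f_p$.

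Consequently $f_{p'}(w^{N'})\neq0$. By Lemma~\ref{lem:decomposition}(1), the exponent of $p'$ in $w^{N'}$ is nonzero, so $\HH(p')$ is a strand of $w$. By Corollary~\ref{cor:strands}, the group $Q_0=Q\cap\Gamma_p$ has finite index in $Q$. In particular $Q_0$ is finitely generated. Applying Lemma~\ref{lem:commute} to its generators, we find $l\geq1$ such that $p^l$ centralizes $Q_0$. Therefore $q^l=r(p^l)$ centralizes $r(Q_0)=Q_0$.
\end{proof}

\section{Degrees of fibered covers}
\label{sec:degree}

We show that for generic $A$, in each cover of bounded degree all cohomology classes vanish on the elevations of the gluing tori. Such classes lie in the intersection of two Lagrangian subspaces, as in the study of covers of random Heegaard splittings by Dunfield and Thurston \cite{DT}. The point to check is that these subspaces can be made transverse, even though all the elevations of a torus are glued by the same matrix. For this we use the positivity of the crossing form of a rotation, compare \cite{RS}.

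\begin{proof}[Proof of Theorem~\ref{thm:degree}]
A cover $\widehat M\to M_A$ of degree $\leq d$ determines a \emph{pattern}. This consists of a cover $\widehat N\to N$ of degree $\leq d$ and, for each $e$, a degree preserving bijection from the elevations of $T_e$ to the elevations of $T'_e$. There are finitely many patterns, and they do not depend on $A$.

Fix a pattern. Let $I$ be the set of its pairs of boundary tori. For $i\in I$, let $e(i)$ be the corresponding index and let $k_i$ be the common degree of the two tori. Pulling back identifies the real cohomology of each elevation with that of the torus it covers. Using $\phi_e^*$, we identify $H^1(T'_e;\R)$ with $H^1(T_e;\R)=\R^2$. Then
\[
H^1(\partial\widehat N;\R)=W\oplus W,\quad\text{where } W=(\R^2)^I.
\]
Let $\omega_e$ be the cup product form of $T_e$ with its boundary orientation, and let $\Omega=\bigoplus_ik_i\,\omega_{e(i)}$. Since the maps $\phi_e$ reverse orientation, the cup product form of $\partial\widehat N$ is $\Omega\oplus(-\Omega)$. By Poincar\'e duality, the image $L\subset W\oplus W$ of $H^1(\widehat N;\R)$ is Lagrangian for this form.

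For $A\in\SL(2,\R)^m$, let $\widehat A$ be the automorphism of $W$ acting on the $i$th summand by $A_{e(i)}^*$, and let
\[
L_A=\{(\widehat Aw,w)\colon w\in W\}.
\]
Both $L$ and $L_A$ have half the dimension of $W\oplus W$. Hence $L\cap L_A=0$ if and only if a determinant $D(A)$ is nonzero, where $D$ is a polynomial in the entries of $A$.

We claim that $D$ is not identically zero. Choose $J_e\in\mathfrak{sl}(2,\R)$ with $\omega_e(w,J_ew)>0$ for all $w\neq0$, and let $J=\bigoplus_iJ_{e(i)}$. Choose $A(\theta)$ so that $\widehat{A(\theta)}$ equals $R_\theta=\exp(\theta J)$, which preserves $\Omega$. Suppose that $D(A(\theta))=0$ for all $\theta$. On some open interval the dimension of $L\cap L_{A(\theta)}$ is constant and positive. On a smaller interval there is then a smooth nonvanishing function $w=w(\theta)$ with $v=(R_\theta w,w)\in L$. The derivative $\dot v$ also lies in $L$. Since $L$ is Lagrangian,
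\[
0=\Omega(R_\theta w,\,R_\theta Jw+R_\theta\dot w)-\Omega(w,\dot w)=\Omega(w,Jw)>0.
\]
This contradiction proves the claim.

Let $P_d$ be the product of the polynomials $D$ over all patterns. It is nonzero on $\SL(2,\R)^m$, since this variety is irreducible. Suppose that $A\in\SL(2,\Z)^m$ satisfies $P_d(A)\neq0$, and let $\widehat M\to M_A$ be a connected cover of degree $\leq d$. A class in $H^1(\widehat M;\R)$ restricts on $\partial\widehat N$ to an element of $L\cap L_A=0$. So it vanishes on each elevation of each gluing torus.

These tori are incompressible. If $\widehat M$ fibered over the circle, then the fundamental group of the fiber would contain $\Z^2$. The fiber would then be a torus, and $\pi_1\widehat M$ would be solvable. This is impossible, since $\widehat M$ has a hyperbolic block.

Finally, $\SL(2,\Z)^m$ is Zariski dense in $\SL(2,\R)^m$, so for each $d$ some integral $A$ satisfies $P_d(A)\neq0$. Each $M_A$ does have a fibered finite cover by \cite{PW18}. Thus the least degree of such a cover is finite for every $A$, and unbounded.
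\end{proof}

\end{document}
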